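\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setup}[thm]{Set-up}
\numberwithin{equation}{section}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\FF{\mathbb{F}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}
\def\fs{\mathfrak{s}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\ab{\mathrm{ab}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title{Free subgroups of Poincar\'e duality groups of dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a Poincar\'e duality group of dimension $3$ with infinite profinite completion, for instance a residually finite one. We prove that $G$ obeys Tits' dichotomy: it is virtually polycyclic or it contains a free group of rank $2$. Boileau and Boyer proved this under the assumption that $G$ is almost coherent, which we remove. We also prove that a subgroup of finite index in $G$ maps onto $\ZZ$ or onto a Zariski dense subgroup of $\SL_2$ over a local field. The representations are obtained by deforming the trivial mod $p$ representation.
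\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a Poincar\'e duality group of dimension $3$, or $PD_3$ group for short. This means that $G$ is of type $FP$ over $\ZZ$, that $H^i(G,\ZZ G)=0$ for $i\neq 3$, and that $H^3(G,\ZZ G)$ is infinite cyclic. The group is orientable if it acts trivially on $H^3(G,\ZZ G)$. Fundamental groups of closed aspherical $3$-manifolds are examples, and a question going back to Wall asks whether there are others.

By geometrization, the fundamental group of a closed aspherical $3$-manifold is virtually polycyclic or contains a free group $F_2$ of rank $2$. Does this dichotomy follow from Poincar\'e duality? For general $PD_3$ groups even Tarski monsters have not been excluded, so one first asks the question for groups with many finite quotients. There the dichotomy has been available only under a further hypothesis on the subgroups of $G$.

In this article we prove the dichotomy for every $PD_3$ group with infinitely many finite quotients. Instead of studying subgroups of $G$, we construct linear representations of its subgroups of finite index and apply the theorem of Tits \cite{Ti}.

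\subsection{History}
For $3$-manifold groups, free subgroups were found without the use of geometrization by Shalen--Wagreich \cite{SW} and Parry \cite{Pa} when the mod $p$ homology is large, and by Kochloukova--Zalesskii \cite{KZ1} when a pro-$p$ completion is infinite. The finitely generated subgroups of such groups are controlled by Scott's compact core theorem.

The algebraic substitute for this control is \emph{almost coherence}, the condition that every finitely generated subgroup be of type $FP_2$. It is not known whether $PD_3$ groups have this property. Hillman \cite{H1} proved the dichotomy for almost coherent $PD_3$ groups which virtually map onto $\ZZ$. The work closest to ours is that of Boileau and Boyer \cite{BB}. Using the algebraic core theorem of Kapovich--Kleiner \cite{KK}, they proved that if $G$ is almost coherent and has infinite profinite completion, then every finitely generated subgroup of $G$ is virtually solvable or contains $F_2$ \cite[Corollary 1.3]{BB}. They point out in their introduction that one would like to dispense with coherence. The problem without coherence is Question (26) of Hillman's list \cite{H2}. For $G$ itself, the answer is also known to be positive when $G$ is residually finite and contains $\ZZ^2$ (see \cite[\S 6]{H3}).

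The pro-$p$ completions of arbitrary orientable $PD_3$ groups were studied in \cite{KZ2} and \cite{HK2}. The size of such a completion does not by itself produce free subgroups of $G$, since there are Golod--Shafarevich groups that are torsion.

\subsection{Set-up and main results}
We work under the following assumptions.

\begin{setup}\label{setup}
The group $G$ is a $PD_3$ group whose profinite completion $\widehat G$ is infinite. It is not assumed to be orientable, finitely presented or almost coherent.
\end{setup}

\begin{thm}\label{thma}
In Set-up~\ref{setup}, either $G$ is virtually polycyclic or $G$ contains $F_2$.
\end{thm}

Theorem~\ref{thma} is deduced from the next result, which provides a weak replacement for the holonomy of a hyperbolic structure.

\begin{thm}\label{thmb}
In Set-up~\ref{setup}, there is a subgroup $U$ of finite index in $G$ for which at least one of the following holds:
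\begin{enumerate}
\item $U$ maps onto $\ZZ$,
\item there are a local field $K$ and a homomorphism $U\to\SL_2(K)$ with Zariski dense image.
\end{enumerate}
\end{thm}

The heart of the matter is a statement about a single prime. Write $\beta_p(G)$ for $\dim H_1(G,\FF_p)$.

\begin{thm}\label{thmc}
Let $G$ be an orientable $PD_3$ group and let $p$ be a prime with $\beta_p(G)\geq 3$. Put $n=2$ if $p$ is odd and $n=3$ if $p=2$. Then there are a local field $K$ of residue characteristic $p$, a finite dimensional $K$-algebra $E$ satisfying the standard polynomial identity of degree $2n$, and a homomorphism $G\to E^\times$ with infinite image.
\end{thm}

\begin{rem}
Theorem~\ref{thma} concerns $G$ and its subgroups of finite index. For finitely generated subgroups of infinite index, which are covered by \cite{BB} in the almost coherent case, we prove nothing.
\end{rem}

The first corollary removes almost coherence from \cite[Corollary 1.4]{BB}, as far as $G$ itself is concerned.

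\begin{cor}\label{cora}
Let $G$ be a $PD_3$ group which is residually finite, or has $\beta_p(G)\geq 2$ for some odd prime $p$, or has $\beta_2(G)\geq 3$. Then $G$ is virtually polycyclic or contains $F_2$.
\end{cor}

The field $K$ in Theorem~\ref{thmb} may have positive characteristic, but only if $G$ virtually splits.

\begin{cor}\label{corb}
In Set-up~\ref{setup}, suppose that no subgroup of finite index in $G$ is a non-trivial amalgamated product or an HNN extension. Then some subgroup of finite index has a Zariski dense representation into $\SL_2(\overline{\QQ})$ whose traces are algebraic integers.
\end{cor}

\subsection{The hypothesis on $\widehat G$}
If $\widehat G$ is finite, then the smallest subgroup of finite index in $G$ is a $PD_3$ group with no non-trivial finite quotient. Boileau and Boyer conjecture that no such group exists \cite[Conjecture 1.5]{BB}. By Theorem~\ref{thma}, that conjecture alone implies the dichotomy for all $PD_3$ groups.

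The hypothesis is also necessary for the conclusion of Theorem~\ref{thmb}, because finitely generated linear groups are residually finite. Thus a $PD_3$ group has an infinite linear quotient if and only if it has infinitely many finite quotients.

\subsection{Sketch of the proofs of the main results}
In number theory, representations are often lifted by bounding the Krull dimension of a deformation ring from below, as in the work of de Jong \cite{dJ} and Khare--Wintenberger \cite{KW}. Poincar\'e duality in dimension $3$ gives such a bound at an absolutely irreducible mod $p$ representation. For Theorem~\ref{thmc} we must start from the trivial representation, where the reducible deformations are too numerous for a direct count. We get around this in three steps.

First we show that the pro-$p$ completion of $G$ has a presentation with generators $a_1,\dots,a_d$ and relators $r_1,\dots,r_d$ satisfying $\prod r_ia_ir_i^{-1}=\prod a_i$. Such presentations are called Artin presentations. Gonz\'alez-Acu\~na \cite{Go} showed that they characterize the groups of closed orientable $3$-manifolds, and Turaev \cite{Tu} proved a related realization theorem for nilpotent quotients.

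Next we replace the equations $r_i=1$ by a family of equations $r_i=\sigma_i$, depending on $m$ parameters and compatible with the identity above. This is an algebraic analogue of the holonomy perturbations of gauge theory \cite{Fl}. By rescaling, we find an irreducible $n$-dimensional solution for small values of the parameters. It comes from a rigid tuple of Jordan--Pochhammer type (see \cite{Ka} for rigid tuples).

Finally, the identity makes $n^2-1$ of the scalar equations redundant at this solution. The solution therefore lies on a component of dimension at least $m+1$ in a completed ring of traces. We set the $m$ parameters equal to zero and obtain a point with values in a local field. An argument with lattices, in the spirit of Ribet's lemma \cite{Ri}, shows that $G$ has infinite image there.

To obtain Theorem~\ref{thmb} we apply Theorem~\ref{thmc} twice, the first application serving to replace the prime by an odd one. Theorem~\ref{thma} then reduces to groups mapping onto $\ZZ$, which we treat with Novikov homology.

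\subsection{Organization of the paper}
The Artin presentation is constructed in \S\ref{artinsec} and perturbed in \S\ref{pertsec}. The irreducible solution is found in \S\ref{solsec}, and the dimension count is made in \S\ref{tracesec}. Theorems~\ref{thmc}, \ref{thmb} and \ref{thma} are proved in \S\ref{secc}, \S\ref{secb} and \S\ref{seca}, respectively. The corollaries are proved in \S\ref{seccor}.

\subsection{Notations and conventions}
A local field is a finite extension of $\QQ_p$ or of $\FF_p((t))$. We write $(u,v)=uvu^{-1}v^{-1}$ in a group and $[u,v]=uv-vu$ in a ring. Products are taken in increasing order of the index. Subgroups of profinite groups are closed, and $\Phi$ denotes the Frattini subgroup.

For a finitely generated group $\Gamma$, let $v\beta_p(\Gamma)$ be the supremum of $\beta_p(U)$ over the subgroups $U$ of finite index. Define $v\beta(\Gamma)$ in the same way using $\dim H_1(U,\QQ)$. A subgroup of finite index in a $PD_3$ group $G$ is a $PD_3$ group, and it is orientable if $G$ is. Every $PD_3$ group has an orientable subgroup of index at most $2$.

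\section{Deformations of the pro-$p$ completion}\label{defsec}

In this section $G$, $p$ and $n$ are as in Theorem~\ref{thmc}. Let $\Pi$ be the pro-$p$ completion of $G$, and put
\[
d=\beta_p(G)\geq 3,\qquad e=dn^2-(n^2-1).
\]

\subsection{Artin presentations}\label{artinsec}

\begin{prop}\label{artinprop}
There are a free pro-$p$ group $F$ with basis $a_1,\dots,a_d$ and elements $r_1,\dots,r_d\in\Phi(F)$ such that $\Pi$ is the quotient of $F$ by the normal subgroup generated by the $r_i$, and
\begin{equation}\label{artin}
\prod_{i=1}^d r_ia_ir_i^{-1}=\prod_{i=1}^d a_i\qquad\text{in }F.
\end{equation}
\end{prop}

\begin{proof}
Write $\Pi=F/N$ with $F$ free on $a_1,\dots,a_d$ and $N\subset\Phi(F)$. Put $c_0=1$ and $c_i=a_1\cdots a_i$. For $r_1,\dots,r_d\in N$ put $s_i=(r_i,a_i)$. Given any $d$-tuple $(u_i)$ in $F$, write $\tilde u_i=c_{i-1}u_ic_{i-1}^{-1}$. Then
\[
\Psi:=\Big(\prod_i r_ia_ir_i^{-1}\Big)\Big(\prod_i a_i\Big)^{-1}=\prod_i\tilde s_i .
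\]
Let $D_1=(N,N)$ and $D_{k+1}=(D_k,F)$. We shall push $\Psi$ into $D_k$ for each $k$ in turn.

\emph{Step 1: there are normal generators $r_i$ of $N$ with $\Psi\in D_1$.}
Let $\Lambda=\ZZ_p[[\Pi]]$. It is a local ring. Let $\fm$ be its maximal ideal and $I$ its augmentation ideal, so that $I/\fm I$ and $I/I\fm$ have dimension $d$.

Let $C_\bullet$ be a resolution of $\ZZ$ of length $3$ by finitely generated projective $\ZZ G$-modules. Removing contractible summands from $\Lambda\otimes_{\ZZ G}C_\bullet$ gives a complex $P_\bullet$ of finitely generated free left $\Lambda$-modules whose differentials vanish modulo $\fm$. The rank of $P_i$ is $\dim H_i(G,\FF_p)$. By Poincar\'e duality these ranks are $1,d,d,1$.

We have $H_i(P_\bullet)=\varprojlim H_i(U,\ZZ/p^k)$, where the limit is over $k$ and over the normal subgroups $U$ of $p$-power index in $G$. Thus $H_0(P_\bullet)=\ZZ_p$. Also $H_1(P_\bullet)=0$, because the subgroup $U^{p^k}(U,U)$ has trivial image in $H_1(U,\ZZ/p^k)$. Hence $P_1\to I$ is a minimal free cover, with kernel $\partial P_2$. Comparison with the exact sequence
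\[
0\to N^{\ab}\to\Lambda^d\to I\to 0
\]
of \cite[Theorem 5.6.6]{NSW} identifies $\partial P_2$ with $N^{\ab}$, on which $\Pi$ acts by conjugation.

The cokernel of the transpose of $P_3\to P_2$ is
\[
H^3(G,\Lambda)=H^3(G,\ZZ G)\otimes_{\ZZ G}\Lambda=\ZZ_p,
\]
with trivial action since $G$ is orientable. Write the image of a generator of $P_3$ as $\sum b_i\omega_i$, where $(\omega_i)$ is a basis of $P_2$. Then $b_1,\dots,b_d$ is a minimal system of generators of the right ideal $I$. The elements $c_{i-1}-c_i$ form another such system, so the two differ by an invertible matrix. After changing the basis $(\omega_i)$ we may assume that $b_i=c_{i-1}(1-a_i)$.

Let $r_i\in N$ lift $\partial\omega_i\in N^{\ab}$. These elements generate the module $N^{\ab}$, so they generate $N$ as a normal subgroup. The class of $\Psi$ in $N^{\ab}$ is $\sum c_{i-1}(1-a_i)\partial\omega_i$, which is zero since $\partial^2=0$.

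\emph{Step 2: the basis can be changed so that $\Psi\in D_2$.}
The group $D_1/D_2$ is central in $F/D_2$. The commutator induces a bilinear $\Pi$-invariant pairing
\[
\langle\ ,\ \rangle:N^{\ab}\times N^{\ab}\to D_1/D_2
\]
whose values topologically generate the target. Replace $a_i$ by $n_ia_i$ with $n_i\in N$. This is again a basis, since $N\subset\Phi(F)$. We have $r_in_ia_ir_i^{-1}=(r_i,n_i)\,n_is_ia_i$. So the new value of $\Psi$ is congruent modulo $D_2$ to
\[
\prod_i(r_i,n_i)\cdot\prod_i\tilde n_i\tilde s_i\cdot\Big(\prod_i\tilde n_i\Big)^{-1},
\]
where the tildes refer to the old basis. Move each $\tilde n_i$ to the right of the $\tilde s_j$ with $j\geq i$. This shows that the class of $\Psi$ in $D_1/D_2$ changes by
\[
\sum_i\langle t_i,\tilde n_i\rangle,\qquad\text{where } t_i=\tilde r_i-\sum_{j\geq i}\tilde s_j\in N^{\ab}.
\]
As $\tilde s_j\in IN^{\ab}$, the $t_i$ generate $N^{\ab}$ by Nakayama's lemma. The possible changes form a closed subgroup of $D_1/D_2$. It contains $\langle gt_i,u\rangle=\langle t_i,g^{-1}u\rangle$ for all $g\in\Pi$ and $u\in N^{\ab}$, so it is the whole group. A suitable choice of the $n_i$ therefore gives $\Psi\in D_2$.

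\emph{Step 3.} Keep this basis, and suppose that $\Psi\in D_k$ with $k\geq 2$. Replacing $r_i$ by $r_im_i$ with $m_i\in D_{k-1}$ multiplies $\Psi$ by $\prod(m_i,a_i)$ modulo $D_{k+1}$. Every element of $D_k/D_{k+1}$ has this form, because the commutator map $D_{k-1}\times F\to D_k/D_{k+1}$ is bimultiplicative. So we can arrange that $\Psi\in D_{k+1}$, without changing the classes of the $r_i$ in $N^{\ab}$. The groups $D_k$ shrink to $1$. Hence the process converges, and the limit satisfies \eqref{artin}.
\end{proof}

\subsection{Perturbing the relations}\label{pertsec}
Fix a presentation as in Proposition~\ref{artinprop}. Introduce $m=3(d+1)$ central variables $\lambda_{ij}$, for $0\leq i\leq d$ and $0\leq j\leq 2$, and put
\[
B=\ZZ_p[[\lambda_{ij}]],\qquad T=B\langle\langle x_1,\dots,x_d\rangle\rangle .
\]
The Magnus embedding $a_i\mapsto 1+x_i$ makes $F$ a subgroup of $T^\times$. Define $x_0$ by $1+x_0=a_1\cdots a_d$, and set
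\[
h_i=1+\lambda_{i0}+\lambda_{i1}x_i+\lambda_{i2}x_i^2\qquad(0\leq i\leq d).
\]
For $1\leq i\leq d$ set
\[
\sigma_i=h_0h_i,\qquad f_i=r_i-\sigma_i,\qquad u_i=r_ia_ir_i^{-1},\qquad v_i=\sigma_ia_i\sigma_i^{-1}=h_0a_ih_0^{-1}.
\]
When all $\lambda_{ij}$ vanish, the equations $f_i=0$ are the relations of $\Pi$. Since $h_0$ commutes with $a_1\cdots a_d$, equation \eqref{artin} gives
\begin{equation}\label{uv}
u_1\cdots u_d=a_1\cdots a_d=v_1\cdots v_d .
\end{equation}

Given a ring homomorphism $T\to R$, we use the same letters for elements of $T$ and their images. Define a map $\cL:R^d\to R$, linear over the centre of $R$, by
\[
\cL(z_1,\dots,z_d)=\sum_{i=1}^d v_1\cdots v_{i-1}\,(z_ia_i-v_iz_i)\,r_i^{-1}\,u_{i+1}\cdots u_d .
\]

\begin{lem}\label{syzlem}
We have $\cL(f_1,\dots,f_d)=0$. Suppose moreover that $R=M_n(k)$ for a field $k$, that all $f_i$ vanish in $R$, and that $x_1,\dots,x_d$ generate the $k$-algebra $R$. Then $\cL$ has rank $n^2-1$.
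\end{lem}

\begin{proof}
From $\sigma_ia_i=v_i\sigma_i$ we get $u_i-v_i=(f_ia_i-v_if_i)r_i^{-1}$. So $\cL(f_1,\dots,f_d)$ telescopes to $u_1\cdots u_d-v_1\cdots v_d$, which is zero by \eqref{uv}.

Under the additional hypotheses we have $u_i=v_i$. Writing $z_i=y_ir_i$, we find
\[
\cL(z_1,\dots,z_d)=\sum_i v_1\cdots v_{i-1}\,[y_i,v_i]\,v_{i+1}\cdots v_d .
\]
A matrix $Z$ is orthogonal to the image of $\cL$ under the trace pairing exactly when $v_{i+1}\cdots v_dZv_1\cdots v_{i-1}$ commutes with $v_i$ for every $i$. Put $q_i=v_1\cdots v_i$ and $Z'=q_dZ$. The condition reads $q_{i-1}^{-1}Z'q_{i-1}=q_i^{-1}Z'q_i$ for every $i$, which says that $Z'$ commutes with all the $v_i$. The $v_i=h_0a_ih_0^{-1}$ generate $M_n(k)$, so this holds exactly when $Z'$ is scalar. The image of $\cL$ thus has codimension $1$.
\end{proof}

\subsection{An irreducible solution}\label{solsec}
For a tuple of matrices $Y=(Y_1,\dots,Y_d)$ we write $Y_0=Y_1+\dots+Y_d$. We first solve a polynomial model of the equations $f_i=0$.

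\begin{lem}\label{rigidlem}
There are a finite field $k$ of characteristic $p$, polynomials $g_0,\dots,g_d\in k[z]$ of degree at most $2$, and a tuple $Y\in M_n(k)^d$ generating $M_n(k)$, such that
\begin{equation}\label{model}
g_0(Y_0)+g_i(Y_i)=0\qquad(1\leq i\leq d),
\end{equation}
and such that the Jacobian of this system at $Y$ has rank $e$.
\end{lem}

\begin{proof}
We have $p\nmid n$ and $d\geq n$. For $k$ large we can choose $\alpha\in k\smallsetminus\{0,1\}$ such that $\alpha'=\alpha+n(1-\alpha)$ is non-zero. Note that $\alpha'\neq\alpha$. We can also choose $\kappa_0,\dots,\kappa_d\in k^\times$ with
\begin{equation}\label{kappa}
(n-2)(\kappa_1+\dots+\kappa_n-\kappa_0)+n(\kappa_{n+1}+\dots+\kappa_d)\neq 0 .
\end{equation}
Indeed this linear form is non-zero: either $n=3$, or $n=2<d$ and $p$ is odd. Put
\[
g_0=\frac{(z-\alpha)(z-\alpha')}{\kappa_0(\alpha'-\alpha)},\qquad
g_i=\frac{z-z^2}{\kappa_i}\quad(1\leq i\leq n),\qquad
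g_i=\frac{z}{\kappa_i}\quad(i>n).
\]
Let $J$ be the matrix with all entries $1$, and let $E_{ij}$ be the matrix units. Put
\[
Y_0=\alpha+(1-\alpha)J,\qquad Y_i=E_{ii}Y_0\quad(1\leq i\leq n),\qquad Y_i=0\quad(i>n).
\]
The matrix $Y_0$ is diagonalizable, with eigenvalues $\alpha$ ($n-1$ times) and $\alpha'$. Its diagonal entries are $1$, so $Y_1,\dots,Y_n$ are idempotents of rank $1$. Hence $g_i(Y_i)=0$ for $0\leq i\leq d$. The algebra generated by $Y$ contains $Y_0^{-1}$, hence the $E_{ii}$, hence $E_{ii}Y_0E_{jj}=(1-\alpha)E_{ij}$ for $i\neq j$. So it is $M_n(k)$.

Let $Z$ be a solution of \eqref{model} over $k[\eta]/(\eta^2)$ lifting $Y$. It suffices to show that $Z$ is conjugate to $Y$ by a matrix congruent to $1$, for then the kernel of the Jacobian has dimension $n^2-1$.

The matrix $s=-g_0(Z_0)$ is divisible by $\eta$ and equals $g_i(Z_i)$ for each $i\geq1$. It commutes with all the $Z_i$, so it is a scalar, and $s^2=0$. The equations become
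\begin{align*}
(Z_0-\alpha-\kappa_0s)(Z_0-\alpha'+\kappa_0s)&=0,\\
(Z_i-\kappa_is)(Z_i-1+\kappa_is)&=0&&(1\leq i\leq n),\\
Z_i-\kappa_is&=0&&(i>n).
\end{align*}
In each quadratic equation the two roots differ by a unit. So the $Z_i$ are diagonalizable, with the same multiplicities as the $Y_i$. In the three cases their traces are $n+(n-2)\kappa_0s$, $1+(n-2)\kappa_is$ and $n\kappa_is$. Taking the trace of $Z_0=Z_1+\dots+Z_d$ and using \eqref{kappa}, we get $s=0$.

Now $Z_i=0$ for $i>n$, and $Z_1,\dots,Z_n$ are idempotents of rank $1$. After a conjugation congruent to $1$, their images are the coordinate axes. Then $Z_i=E_{ii}Z_0$, and the diagonal entries of $Z_0$ are $\tr Z_i=1$. The matrix $Z_0-\alpha$ is a unit multiple of an idempotent of rank $1$. So it equals $(y_iy'_j)_{i,j}$, with $y_i\equiv 1$ and $y_jy_j'=1-\alpha$. Conjugation by $\operatorname{diag}(y_i)^{-1}$ turns $Z_0$ into $Y_0$, and hence $Z$ into $Y$.
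\end{proof}

\begin{prop}\label{solprop}
There are a local field $K_1$ of characteristic $p$, with ring of integers $\cO_1$ and maximal ideal $\fm_1$, a local homomorphism $B\to\cO_1$, and a tuple $X\in M_n(\fm_1)^d$ generating $M_n(K_1)$, such that $f_i(X)=0$ for all $i$.
\end{prop}

\begin{proof}
As $r_i\in\Phi(F)$, its Magnus expansion modulo $p$ has the form $1+Q_i(x)+\cdots$, with $Q_i$ homogeneous of degree $2$ and the omitted terms of higher degree. The part of degree $3$ of \eqref{artin} gives $\sum_i[Q_i(x),x_i]=0$.

Take $k$ and the $g_i$ from Lemma~\ref{rigidlem}, and call the tuple found there $Y^{(0)}$. For a variable tuple $Y$ and a scalar $\nu$ put
\[
\Theta(\nu,Y)=\big(\nu Q_i(Y)-g_0(Y_0)-g_i(Y_i)\big)_{1\leq i\leq d},\qquad
L_Y(z_1,\dots,z_d)=\sum_i[z_i,Y_i].
\]
Then $L_Y(\Theta(\nu,Y))=0$ identically. Since $Y^{(0)}$ has scalar commutant, $W=\ker L_{Y^{(0)}}$ has dimension $e$. Differentiating the identity shows that $W$ contains the image of $\partial_Y\Theta$ at $(0,Y^{(0)})$. By Lemma~\ref{rigidlem} it is equal to that image. Fix a linear projection $\pi:M_n(k)^d\to W$.

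Let $\mathcal U$ be the open subscheme of $\mathbb A^1_k\times M_n^d$ consisting of the points $(\nu,Y)$ at which
\begin{enumerate}
\item[(a)] $Y$ generates the matrix algebra,
\item[(b)] the linear map $(\pi,L_Y)$ is injective,
\item[(c)] $\partial_Y(\pi\Theta)$ is surjective.
\end{enumerate}
It contains $(0,Y^{(0)})$. By (c), the closed subscheme of $\mathcal U$ defined by $\pi\Theta=0$ is smooth over $\mathbb A^1_k$. It is non-empty, so it dominates $\mathbb A^1_k$ and has a point over a finite extension of $k(\nu)$. Put $\mu=\nu^{-1}$ and embed this extension in a finite extension $K_1$ of $k((\mu))$. We obtain $Y^{(1)}\in M_n(K_1)^d$ such that $(\mu^{-1},Y^{(1)})$ lies in $\mathcal U$ and is a zero of $\pi\Theta$.

Write $g_i=\sum_j\gamma_{ij}z^j$ and substitute
\begin{equation}\label{scale}
x_i=\epsilon Y_i\quad(1\leq i\leq d),\qquad \lambda_{ij}=\mu\,\gamma_{ij}\,\epsilon^{2-j}.
\end{equation}
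Since $|\mu|<1$, every element of $T$ becomes a $K_1$-analytic function of $(\epsilon,Y)$ near $(0,Y^{(1)})$. We have
\[
r_i=1+\epsilon^2Q_i(Y)+O(\epsilon^3),\qquad h_i=1+\epsilon^2\mu\,g_i(Y_i)+O(\epsilon^3),
\]
the second formula being valid for $i=0$ as well. In particular $a_i$, $u_i$ and $v_i$ are all of the form $1+\epsilon Y_i+O(\epsilon^2)$. Therefore $f^*=\epsilon^{-2}(f_1,\dots,f_d)$ and $\cL^*=\epsilon^{-1}\cL$ are analytic. Their values at $\epsilon=0$ are $\mu\Theta(\mu^{-1},Y)$ and $L_Y$, and $\cL^*(f^*)=0$ by Lemma~\ref{syzlem}.

By (c) and the implicit function theorem, $\pi f^*$ has zeros $(\epsilon,Y)$ with $\epsilon\neq0$ arbitrarily close to $(0,Y^{(1)})$. If such a zero is close enough, then $(\pi,\cL^*)$ is injective there by (b), so $f^*=0$. Moreover $Y$ generates $M_n(K_1)$ by (a), and $\epsilon$ and the entries of $\epsilon Y$ lie in $\fm_1$. We take $X=\epsilon Y$ and define $B\to\cO_1$ by \eqref{scale}.
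\end{proof}

\subsection{The ring of traces}\label{tracesec}
We use a variant of the trace algebra of generic matrices \cite{Pr}. Let $\xi_1,\dots,\xi_d$ be generic $n\times n$ matrices, and let $\mathcal P$ be the polynomial ring over $\ZZ_p$ in their entries. For a word $w$ in the $\xi_i$, let $\chi_w(t)\in\mathcal P[t]$ be its characteristic polynomial. Let $C\subset\mathcal P$ be the $\ZZ_p$-algebra generated by the coefficients of the $\chi_w$ for the non-empty words $w$ of length at most $2n^2$. It is a finitely generated graded domain. Its ideal $C_+$ of elements of positive degree is generated by the non-leading coefficients of these $\chi_w$.

Let $\cE\subset M_n(\mathcal P)$ be the $C$-algebra generated by the $\xi_i$. It satisfies the standard identity of degree $2n$ by the Amitsur--Levitzki theorem, and the words of length at most $2n$ are integral over $C$. By Shirshov's theorem \cite[\S4.2]{Ro}, $\cE$ is a finite graded $C$-module.

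The words of length less than $n^2$ in the tuple $X$ of Proposition~\ref{solprop} span $M_n(K_1)$. Choose among them words $w_1=1,w_2,\dots,w_{n^2}$ giving a basis, and put
\[
\delta=\det\big(\tr(w_j(\xi)w_k(\xi))\big)_{j,k}\in C .
\]
Then $\delta(X)\neq0$. Finally, let $A$ be the completion of $C[\lambda_{ij}]$ at the maximal ideal generated by $p$, $C_+$ and the $\lambda_{ij}$.

\begin{lem}\label{tracelem}
\leavevmode
\begin{enumerate}
\item $\cE[1/\delta]$ is free over $C[1/\delta]$ with basis $(w_j)$. Left multiplication by a word $w$ on this module has characteristic polynomial $\chi_w^n$.
\item $A$ is equidimensional, and $\dim A\geq m+1+e$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The $w_j$ form a basis of $M_n(\mathcal P[1/\delta])$. By Cramer's rule, the coordinates of a matrix $z$ in this basis are $C[1/\delta]$-linear combinations of the $\tr(zw_k)$. For $z=\xi_iw_j$ these traces lie in $C$. So the $C[1/\delta]$-span of the $w_j$ contains $1$ and is stable under left multiplication by the $\xi_i$. It is therefore $\cE[1/\delta]$. The characteristic polynomial can be computed over $\mathcal P[1/\delta]$, where the algebra becomes a matrix algebra.

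(2) A $\overline{\QQ}_p$-valued tuple with $\delta\neq0$ gives a homomorphism $C\to\overline{\QQ}_p$ and, by (1), an isomorphism $\overline{\QQ}_p\otimes_C\cE\simeq M_n(\overline{\QQ}_p)$. By the Skolem--Noether theorem, two tuples giving the same homomorphism are conjugate. Conjugacy classes have dimension at most $n^2-1$, so $\Frac C$ has transcendence degree at least $e$ over $\QQ_p$. By the dimension formula, the localization of $C[\lambda_{ij}]$ at our maximal ideal has dimension at least $1+e+m$. This localization is a universally catenary domain, so its completion is equidimensional \cite[Theorems 15.6 and 31.7]{Ma}.
\end{proof}

Put $\cE_A=A\otimes_C\cE$. Since $\cE$ is finite and graded, for each $k$ all sufficiently long words lie in $C_+^k\cE$. Hence $x_i\mapsto\xi_i$ defines a continuous homomorphism of $B$-algebras $T\to\cE_A$.

\begin{prop}\label{dimprop}
There is a quotient domain $S$ of $A$ such that
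\begin{enumerate}
\item $\dim S\geq m+1$, and $\delta\neq0$ in $S$,
\item $\mathcal D=\Frac(S)\otimes_A\cE_A$ is a central simple algebra of dimension $n^2$ over $\Frac(S)$,
\item $f_1,\dots,f_d$ vanish in $\mathcal D$.
\end{enumerate}
\end{prop}

\begin{proof}
Evaluation at the solution of Proposition~\ref{solprop} gives a local homomorphism $A\to\cO_1$. Let $\fp_0$ be its kernel. Then $\delta\notin\fp_0$. So $R=A_{\fp_0}\otimes_A\cE_A$ is free of rank $n^2$ over $A_{\fp_0}$, and $K_1\otimes R=M_n(K_1)$. In particular $R$ is an Azumaya algebra. By continuity, the resulting map $T\to M_n(K_1)$ is evaluation at $X$.

Let $\mathfrak a\subset A_{\fp_0}$ be the ideal generated by the $dn^2$ coordinates of $(f_1,\dots,f_d)\in R^d$. It is a proper ideal, as $f_i(X)=0$. By Lemma~\ref{syzlem}, the matrix of $\cL:R^d\to R$ has an invertible minor of size $n^2-1$, and it kills $(f_1,\dots,f_d)$. Thus $n^2-1$ of the coordinates are linear combinations of the others, and $\mathfrak a$ is generated by $e$ elements.

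Let $\fp\subset\fp_0$ be a prime of $A$ corresponding to a minimal prime over $\mathfrak a$, and put $S=A/\fp$. Krull's height theorem gives $\operatorname{ht}\fp\leq e$. The ring $A$ is catenary and equidimensional, so
\[
\dim S=\dim A-\operatorname{ht}\fp\geq m+1 .
\]
The other assertions hold because $\mathcal D$ is the fibre of $R$ at a prime containing $\mathfrak a$.
\end{proof}

\section{Proof of Theorem~\ref{thmc}}\label{secc}

Take $S$ and $\mathcal D$ from Proposition~\ref{dimprop}, and let $E_S$ be the image of $\cE_A$ in $\mathcal D$. It is a finite $S$-algebra generated by $x_1,\dots,x_d$.

There are $m$ variables $\lambda_{ij}$, so $\dim S/(\lambda_{ij})\geq1$. Choose a prime $\fs$ of $S$ which contains all the $\lambda_{ij}$ and satisfies $\dim S/\fs=1$. The ring $S/\fs$ is a complete local domain of dimension $1$ with residue field $\FF_p$. By Cohen's structure theorem, its fraction field $K$ is a local field of residue characteristic $p$. Put
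\[
E=K\otimes_SE_S .
\]
This algebra is finite dimensional over $K$. It satisfies the standard identity of degree $2n$, since that identity is multilinear and holds in $\cE$.

In $E$ we have $r_i=\sigma_i=1$. So the continuous homomorphism $F\to E^\times$ factors through $\Pi$. Let $\Delta$ be its image. It spans $E$ over $K$, because $x_i=a_i-1$. As $G$ has dense image in $\Pi$, it remains to prove that $\Delta$ is infinite. Suppose on the contrary that $\Delta$ is finite. Then it is a $p$-group.

We have $\fs\neq0$, since $\dim S>1$. Hence there is a discrete valuation ring $V$ containing and dominating $S_{\fs}$. After enlarging $V$, we may assume that it is complete and that its residue field $k_V$ is algebraically closed. Note that $k_V$ is an extension of $K$. Let $E_V$ be the $V$-span of $E_S$ in the central simple algebra
\[
\mathcal D'=\Frac(V)\otimes_{\Frac(S)}\mathcal D .
\]
It is a $V$-order, free of rank $n^2$. Its reduction $\overline E=k_V\otimes_VE_V$ is a quotient of $k_V\otimes_KE$, and hence of the group algebra $k_V[\Delta]$.

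Suppose that $K$ has characteristic $p$. Then the augmentation ideal of $k_V[\Delta]$ is nilpotent. So every non-empty word $w$ in the $x_i$ is nilpotent in $\overline E$. By Lemma~\ref{tracelem}(1), left multiplication by $w$ on $E_V$ has characteristic polynomial $\chi_w^n$. It follows that $\chi_w\equiv t^n$ modulo $\fs$ for all the words used to define $C$. Thus $\fs$ contains $p$, $C_+$ and the $\lambda_{ij}$, and so it is the maximal ideal of $S$. This contradicts $\dim S/\fs=1$.

Suppose that $K$ has characteristic $0$. Then $\overline E$ is a product of matrix algebras over $k_V$. Their sizes are degrees of irreducible characters of $\Delta$, so they are powers of $p$. Any central idempotent of $\overline E$ lifts to an idempotent $\iota\in E_V$, since $V$ is complete. The direct summand $\iota E_V(1-\iota)$ of $E_V$ has zero reduction, so it vanishes. As $\mathcal D'$ is simple, this forces $\iota\in\{0,1\}$. Hence $\overline E$ is a single matrix algebra. Its dimension is $n^2$, so $n$ is a power of $p$. This contradicts the choice of $n$, and the theorem is proved. \qed

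\section{Proof of Theorem~\ref{thmb}}\label{secb}

We need the following result of Boileau and Boyer, which does not involve coherence.

\begin{prop}[{\cite[Proposition 2.2]{BB}}]\label{bbprop}
Let $G$ be an orientable $PD_3$ group with infinite profinite completion. Then $v\beta(G)>0$, or $v\beta_p(G)=\infty$ for some prime $p$.
\end{prop}

The prime supplied by this proposition might be $2$. To pass to an odd prime we use an argument of Lubotzky and Mann \cite{LM}, with $3$ and $5$ in place of $2$.

\begin{lem}\label{oddlem}
Let $\Gamma$ be a finitely generated group such that $v\beta_3(\Gamma)$ and $v\beta_5(\Gamma)$ are finite. Then the image of every finite dimensional representation of $\Gamma$ over a field is virtually solvable.
\end{lem}

\begin{proof}
Let $\ell\in\{3,5\}$. A Sylow $\ell$-subgroup of a finite quotient of $\Gamma$ is a quotient of a subgroup of finite index. So it is generated by $v\beta_\ell(\Gamma)$ elements. Hence a Sylow $\ell$-subgroup $P_\ell$ of $\widehat\Gamma$ is finitely generated, and $\Phi(P_\ell)$ is open in $P_\ell$. Choose an open normal subgroup $M$ of $\widehat\Gamma$ with $M\cap P_\ell\subset\Phi(P_\ell)$ for both values of $\ell$.

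Tate's theorem \cite[IV.4.7]{Hu} says that a normal subgroup of a finite group has a normal $\ell$-complement if it meets a Sylow $\ell$-subgroup $P$ inside $\Phi(P)$. So for every open normal subgroup $M'\subset M$ of $\widehat\Gamma$, the group $M/M'$ has a normal $3$-complement and a normal $5$-complement. Their intersection has order prime to $15$, and the quotient by it is nilpotent. By Thompson's classification \cite{Th}, every minimal simple group has order divisible by $3$ or $5$. Therefore $M/M'$ is solvable.

It follows that all finite quotients of the preimage $\Gamma_1$ of $M$ in $\Gamma$ are solvable. By Malcev's theorem, a finitely generated linear group of degree $N$ is residually a subgroup of $\GL_N$ over finite fields. By Zassenhaus' theorem, solvable linear groups of degree $N$ have bounded derived length. (Both theorems are proved in \cite{We}.) So every linear image of $\Gamma_1$ is solvable.
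\end{proof}

We now prove Theorem~\ref{thmb}. We may assume that $G$ is orientable and that $v\beta(G)=0$. An infinite, finitely generated, virtually solvable group virtually maps onto $\ZZ$. Consequently:
\begin{equation}\label{finite}
\text{if $[G:U]<\infty$, then every virtually solvable quotient of $U$ is finite.}
\end{equation}

By Proposition~\ref{bbprop} and Theorem~\ref{thmc}, some subgroup $U_1$ of finite index has an infinite linear image. This image is not virtually solvable, by \eqref{finite}. Lemma~\ref{oddlem} then gives a subgroup $U_2$ of finite index in $U_1$ and a prime $p\in\{3,5\}$ with $\beta_p(U_2)\geq3$.

Apply Theorem~\ref{thmc} to $U_2$ and this odd prime. We get a homomorphism $U_2\to E^\times$ with infinite image, where $E$ satisfies the standard identity of degree $4$. After a finite extension of $K$, the quotient of $E$ by its radical $\mathfrak r$ is a product of algebras $M_{n_j}(K)$. We have $n_j\leq2$, because $M_N(K)$ satisfies no identity of degree less than $2N$.

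The group $1+\mathfrak r$ is nilpotent, and by \eqref{finite} the image of $U_2$ in $E^\times$ is not virtually solvable. So for some $j$ the image of $\rho:U_2\to\GL_{n_j}(K)$ is not virtually solvable. Necessarily $n_j=2$. By \eqref{finite}, $U=\ker(\det\rho)$ has finite index in $U_2$. Every proper algebraic subgroup of $\SL_2$ is virtually solvable, so $\rho(U)$ is Zariski dense in $\SL_2$. \qed

\section{Proof of Theorem~\ref{thma}}\label{seca}

Let $U$ be as in Theorem~\ref{thmb}. In case (2), the image of $U$ is a finitely generated linear group which is not virtually solvable. It contains $F_2$ by \cite{Ti}, and therefore so does $U$. In case (1) we pass to an orientable subgroup and apply the next proposition. Its proof is a variation on known uses of Novikov homology for Poincar\'e duality groups (compare \cite{HK1,BKK}).

\begin{prop}\label{fibreprop}
Let $G$ be an orientable $PD_3$ group which does not contain $F_2$, and let $\phi:G\to\ZZ$ be a surjective homomorphism. Then $G$ is polycyclic.
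\end{prop}

\begin{proof}
Since $G$ is of type $FP_2$, the theorem of Bieri--Strebel \cite[Theorem A]{BS} expresses it as an HNN extension with finitely generated base $H\subset\ker\phi$ and with a stable letter $t$ such that $\phi(t)=1$. A non-ascending HNN extension contains $F_2$. So the extension is ascending, and the associated subgroups are isomorphic to $H$.

The group $H$ is torsion-free. It is not free, since otherwise $G$ would have cohomological dimension at most $2$. It is not a non-trivial free product, since it does not contain $F_2$. By Stallings' theorem $H$ has one end, so $H^i(H,\ZZ H)=0$ for $i=0,1$. As $H$ is finitely generated, the same vanishing holds with coefficients in any free $\ZZ H$-module, and hence in any product of free modules.

Let $\cN_\pm$ be the Novikov ring of formal sums $\sum n_gg$ with integer coefficients whose support meets each set $\{g:\pm\phi(g)\leq c\}$ in a finite set. Grouping the terms by the value of $\phi$ shows that $\cN_\pm$ is a product of free $\ZZ H$-modules. The Mayer--Vietoris sequence of the HNN extension gives
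\[
H^0(G,\cN_\pm)=H^1(G,\cN_\pm)=0 .
\]
Here we use left modules in cohomology and right modules in homology. Inversion in $G$ turns the left module $\cN_\pm$ into the right module $\cN_\mp$. So Poincar\'e duality reads
\begin{equation}\label{novdual}
H^i(G,\cN_\pm)\simeq H_{3-i}(G,\cN_\mp).
\end{equation}
Hence $H_2(G,\cN_\pm)=H_3(G,\cN_\pm)=0$. Also $H_0(G,\cN_\pm)=0$, because $1-t$ is a unit in both rings.

We now use the theorems of Bieri--Neumann--Strebel and Sikorav \cite{BNS,Si} (see also \cite{Ki}). For a finitely generated group $G$ they give two facts:
\begin{enumerate}
\item if $\phi$ comes from an ascending HNN decomposition with finitely generated base, then $H_1(G,\cN_+)$ or $H_1(G,\cN_-)$ vanishes,
\item if both groups vanish, then $\ker\phi$ is finitely generated.
\end{enumerate}
By (1) we may assume, changing the sign of $\phi$ if necessary, that $H_*(G,\cN_+)=0$. Let $C_\bullet$ be a finite projective resolution of $\ZZ$ over $\ZZ G$. Then $\cN_+\otimes_{\ZZ G}C_\bullet$ is a bounded acyclic complex of projective modules, so it is contractible. Applying $\operatorname{Hom}_{\cN_+}(-,\cN_+)$ gives $H^*(G,\cN_+)=0$. By \eqref{novdual} we get $H_1(G,\cN_-)=0$, and by (2) the group $\ker\phi$ is finitely generated.

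If a $PD_3$ group maps onto $\ZZ$ with finitely generated kernel, then the kernel is the fundamental group of a closed aspherical surface (\cite{HK1}; see also \cite{BKK}). Here the kernel does not contain $F_2$, so the surface is a torus or a Klein bottle. Therefore $G$ is polycyclic.
\end{proof}

This completes the proof of Theorem~\ref{thma}.

\section{Proofs of the corollaries}\label{seccor}

\begin{proof}[Proof of Corollary~\ref{cora}]
A $PD_3$ group is infinite, so $\widehat G$ is infinite when $G$ is residually finite. By \cite[Lemma 3.2]{BB}, a $PD_3$ group with finite profinite completion has $\beta_2\leq2$ and $\beta_p\leq1$ for every odd $p$. Thus each of the three hypotheses places us in Set-up~\ref{setup}, and Theorem~\ref{thma} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corb}]
Let $U$ be as in Theorem~\ref{thmb}. It is finitely generated and does not split, so it has Serre's property FA. In particular it does not map onto $\ZZ$, and there is a Zariski dense representation $\rho:U\to\SL_2(K)$. In a two-dimensional representation of a finitely generated group with property FA, all eigenvalues are integral over $\ZZ$ \cite[I.6.2]{Se}.

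If $K$ had positive characteristic, the traces of $\rho$ would lie in the finite field of constants of $K$. This is incompatible with Zariski density. So $K$ has characteristic $0$ and the traces are algebraic integers. Being absolutely irreducible with algebraic traces, $\rho$ is conjugate over $\overline K$ to a representation into $\SL_2(\overline{\QQ})$.
\end{proof}

\end{document}
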